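\documentclass[a4paper,twoside]{article}
\usepackage{a4,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\p}{{$p\mspace{1mu}$}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Cp}{C_p}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title{Quasiopen sets, \p-path open sets and quasicontinuity\\ without completeness}
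\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
We show that in an arbitrary separable metric measure space, all \p-path open sets are quasiopen if and only if they are all measurable. If the space is a Borel subset of its completion, then all Borel \p-path open sets are quasiopen, all Newtonian functions are quasicontinuous, continuous functions are dense and the Sobolev capacity is outer. No doubling condition or Poincar\'e inequality is needed, and $1\le p<\infty$. Each of these four statements fails in some non-Borel space.}

\bigskip
\noindent{\small\emph{Key words and phrases}: Borel determinacy, Newtonian space, noncomplete metric space, outer capacity, \p-path open, Poincar\'e inequality, quasicontinuous, quasiopen.}

\section{Introduction}

In analysis on a metric measure space $X$, openness of a set can be relaxed in two natural ways. Disregarding open sets of small capacity leads to the \emph{quasiopen} sets, while testing openness along \p-almost every curve leads to the \emph{\p-path open} sets. Shanmugalingam~\cite[Remark~3.5]{Sh-harm} observed that the first property implies the second. The converse was proved by Bj\"orn--Bj\"orn--Mal\'y~\cite[Theorem~1.1]{BBM} for complete spaces with a doubling measure and a \p-Poincar\'e inequality. Bj\"orn--Bj\"orn--Lahti~\cite{BBL} extended it to locally compact spaces satisfying these two conditions locally.

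Some hypothesis is needed, since quasiopen sets are measurable, whereas in a space without curves every set is \p-path open. Our first result says that this is the only obstruction. Throughout the paper, $1\le p<\infty$, $X$ is separable and $\mu$ is the completion of a Borel measure which is finite on balls.

\begin{thm}\label{thm-meas}
Every \p-path open set in $X$ is quasiopen if and only if every \p-path open set in $X$ is measurable. In this case, all the conclusions of Theorem~\ref{thm-qcont} below hold.
\end{thm}

To treat individual sets, we call $X$ a \emph{Borel space} if it is a Borel subset of its completion $\Xh$. Examples are all locally complete spaces, all $\sigma$-compact spaces and all Borel subsets of $\R^n$.

\begin{thm}\label{thm-Borel}
Assume that $X$ is a Borel space and let $U\subset X$. Then the following are equivalent\/\textup{:}
\begin{enumerate}
\item\label{B-a} $U$ is quasiopen\/\textup{;}
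\item\label{B-b} $U$ is \p-path open and differs from a Borel set by a set of capacity zero\/\textup{;}
\item\label{B-c} $U$ is \p-path open and differs from a coanalytic set by a set of capacity zero.
\end{enumerate}
\end{thm}

We can also replace completeness by the Borel condition in \cite[Theorem~1.1]{BBM}, and at the same time require the other two assumptions only at small scales around almost every point. Here $f_B=\mu(B)^{-1}\int_Bf\,d\mu$.

\begin{thm}\label{thm-PI}
Assume that $X$ is a Borel space. Assume also that for a.e.\ $x\in X$ there are $C,\la\ge1$ and $r_0>0$, depending on $x$, such that
\begin{equation}\label{eq-PI}
0<\mu(2B)\le C\mu(B)\quad\text{and}\quad |f-f_B|_B\le Cr\,((g^p)_{\la B})^{1/p}
\end{equation}
whenever $B=B(x,r)$, $r\le r_0$, and $g$ is an upper gradient of a bounded measurable function $f$. Then every \p-path open set is quasiopen.
\end{thm}

These results are tied to the question, dating from the late 1990s, of whether all Newtonian functions are quasicontinuous. See Bj\"orn--Bj\"orn--L.~Mal\'y~\cite{BBLM} for its history. Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} answered it positively for complete doubling spaces with a Poincar\'e inequality. The most general answer known to us is due to Eriksson-Bique--Poggi-Corradini~\cite{EBPC}. They proved quasicontinuity, as well as \ref{Q-a} and~\ref{Q-b} below, in locally complete spaces. Together with \cite[Theorem~5.6]{BBM}, their work gives Theorem~\ref{thm-Borel} for complete $X$.

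\begin{thm}\label{thm-qcont}
Assume that $X$ is a Borel space. Then the following hold\/\textup{:}
\begin{enumerate}
\item\label{Q-a} Continuous functions are dense in $\Np(X)$.
\item\label{Q-b} $\Cp$ is an outer capacity.
\item\label{Q-c} Let $U$ be quasiopen. Then $u:U\to[-\infty,\infty]$ is quasicontinuous if and only if it is measurable, finite q.e.\ and continuous along \p-almost every curve in $U$. In particular, every $u\in\Np_{\rm loc}(U)$ is quasicontinuous.
\end{enumerate}
\end{thm}

Part~\ref{Q-c} was obtained in \cite[Theorems~1.2 and~1.3]{BBM} under completeness, doubling and a Poincar\'e inequality. The characterization in it seems to be new even for general compact spaces.

One would like to remove the Borel assumptions altogether. This is impossible, and so the quasicontinuity question has a negative answer in general.

\begin{thm}\label{thm-ex}
The following spaces exist, and work for all $1\le p<\infty$.
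\begin{enumerate}
\item\label{E-a} A compact set $X\subset\R^2$, with the Lebesgue measure, containing a measurable \p-path open set which is not quasiopen.
\item\label{E-b} A measurable set $X\subset\R^2$, with the Lebesgue measure, on which some $u\in\Np(X)$ has no Borel representative. This $u$ is neither quasicontinuous nor a limit of continuous functions in $\Np(X)$. Under the axiom of constructibility, $X$ can be chosen analytic.
\item\label{E-c} A set $X\subset\R^3$, with an Ahlfors $3$-regular measure supporting a $1$-Poincar\'e inequality, in which $\Cp$ is not outer and some closed \p-path open set is not quasiopen.
\end{enumerate}
\end{thm}

Parts \ref{E-a} and~\ref{E-b} give negative answers to Open problems~5.4 and~5.3 in~\cite{BBM}, respectively. Moreover, by~\ref{E-b}, the extension of Theorem~\ref{thm-qcont} to analytic spaces cannot be proved in ZFC (if ZFC is consistent). All our positive results are theorems of ZFC.

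As in \cite{BBS} and~\cite{EBPC}, the crucial point is lower semicontinuity of weighted distance functions. There it comes from the Arzel\`a--Ascoli theorem, but in our setting the limit curve may leave $X$. We build a different curve, using a winning strategy in an infinite game.

Section~\ref{sect-prelim} fixes the notation, and Section~\ref{sect-limits} contains the construction of curves. Density and quasicontinuity are deduced in Section~\ref{sect-qcont}. Theorems~\ref{thm-meas}--\ref{thm-qcont} are proved in Section~\ref{sect-open}, and Theorem~\ref{thm-ex} in Section~\ref{sect-ex}.

\section{Notation and preliminaries}\label{sect-prelim}

Unless said otherwise, curves $\ga:[0,l_\ga]\to X$ are nonconstant, rectifiable and parameterized by arc length. A property holds for \emph{\p-almost every curve} if some Borel function $0\le\rho\in L^p(X)$ has $\int_\ga\rho\,ds=\infty$ for all curves violating it. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(\ga(0))-u(\ga(l_\ga))|\le\int_\ga g\,ds$ for all curves, the left-hand side being $\infty$ if either term is infinite. The \emph{Newtonian space} $\Np(X)$ of Shanmugalingam~\cite{Sh-rev} consists of the everywhere defined measurable functions with
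\[
\|u\|_{\Np(X)}^p:=\int_X|u|^p\,d\mu+\inf_g\int_Xg^p\,d\mu<\infty,
\]
where $g$ ranges over the upper gradients of $u$. The \emph{capacity} $\Cp(E)$ is the infimum of $\|u\|^p_{\Np(X)}$ over all $u$ with $u\ge1$ on $E$. It is \emph{outer} if $\Cp(E)=\inf\{\Cp(G):G\supset E\text{ is open}\}$ for all $E$. We write q.e.\ for ``outside a set of capacity zero''. A \emph{representative} of $u$ is a function equal to $u$ q.e.

A set $U$ is \emph{\p-path open} if $\ga^{-1}(U)$ is relatively open for \p-almost every curve $\ga$. It is \emph{quasiopen} if there are open sets $G$ of arbitrarily small capacity such that $U\cup G$ is open. A function $u$ on $U$ is \emph{quasicontinuous} if there are open sets $G$ of arbitrarily small capacity such that $u|_{U\setm G}$ is finite and continuous. A set is \emph{analytic} if it is empty or a continuous image of $\N^\N$, and \emph{coanalytic} if its complement is analytic. Analytic sets are measurable, and Borel subsets of Borel spaces are analytic, see Kechris~\cite{Kech}.

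We use the following standard facts, see \cite{BBbook} or~\cite{HKST}. The capacity is countably subadditive, and $\Cp(E)=0$ if and only if $\mu(E)=0$ and \p-almost every curve avoids $E$. A given null set is met in zero length by \p-almost every curve. Newtonian functions are finite q.e.\ and continuous along \p-almost every curve, and the bounded ones with bounded support are dense. If $u\in\Np(X)$ has the upper gradient $g$ and vanishes on a measurable set $K$, then
\begin{equation}\label{eq-local}
\|u\|_{\Np(X)}^p\le\int_{X\setm K}(|u|^p+g^p)\,d\mu.
\end{equation}

\medskip\noindent\emph{Reduction to finite measures.}
Choose a Borel function $0<\omega\le1$ which is integrable and bounded away from zero on bounded sets. For functions supported in a fixed ball, the Newtonian norms with respect to $\mu$ and $\omega\mu$ are comparable. Using Lipschitz cutoffs and countable subadditivity, we see that the two measures give the same exceptional curve families, sets of capacity zero, quasiopen sets and quasicontinuous functions. Density of continuous functions passes from $\omega\mu$ to $\mu$ by a cutoff, and \eqref{eq-PI} is preserved with a new $C$. The outer property will be deduced from quasicontinuity for an arbitrary measure. Hence \emph{we assume that $\mu(X)<\infty$ until the end of Section~\ref{sect-open}.}
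\medskip

A \emph{weight} is a lower semicontinuous function $\rho:X\to[1,\infty]$ in $L^p(X)$. By the Vitali--Carath\'eodory theorem, every function in $L^p(X)$ is majorized by a weight. Put
\[
d_\rho(x,y)=\inf_\ga\int_\ga\rho\,ds,
\]
where $\ga$ runs over the curves in $X$ from $x$ to $y$, constant ones included. Then $d_\rho\ge d$ is a metric, possibly taking the value $\infty$. Distances between sets are infima, with $\inf\varnothing=\infty$. The next lemma comes from the proof of \cite[Theorem~1.1]{BBM}.

\begin{lemma}\label{lem-open}
A set $U$ is \p-path open if and only if it is $d_\rho$-open for some weight $\rho$.
\end{lemma}

\begin{proof}
A curve with $\int_\ga\rho\,ds<\infty$ is $d_\rho$-continuous, which gives sufficiency. For necessity, choose $\rho$ with infinite integral over all curves for which $\ga^{-1}(U)$ is not open. If $x\in U$ and $d_\rho(x,X\setm U)=0$, take curves $\ga_j$ from $x$ to $X\setm U$ with $\int_{\ga_j}\rho\,ds<2^{-j}$. Run through each of them forth and back, and end at $x$. The resulting curve contradicts the choice of $\rho$.
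\end{proof}

\section{Limits of curves}\label{sect-limits}

\begin{deff}\label{def-tame}
A set $H\subset X$ is \emph{tame} if for every weight $\rho$ there is a Borel function $0\le h\in L^p(X)$ with the following property. If the curves $\ga_n$ start in $H$ and
\begin{equation}\label{eq-tame}
\ga_n(l_{\ga_n})\to x\in X,\qquad\inf_nl_{\ga_n}>0,\qquad\sup_n\int_{\ga_n}h\,ds<\infty,
\end{equation}
then $d_\rho(x,H)\le\liminf_{n\to\infty}\int_{\ga_n}\rho\,ds$.
\end{deff}

\begin{prop}\label{prop-tame}
\leavevmode
\begin{enumerate}
\item\label{T-a} If all \p-path open sets are measurable, then every $H\subset X$ is tame.
\item\label{T-b} If $X$ is a Borel space, then every analytic $H\subset X$ is tame.
\end{enumerate}
\end{prop}

We fix a weight $\rho$ and a nonempty set $H$ for the rest of this section. In both cases we shall take
\begin{equation}\label{eq-h}
h=\sum_{m=1}^\infty\chi_{E_m},\quad\text{where }E_1\supset E_2\supset\dots\text{ are Borel sets with }\mu(E_m)\le2^{-m}.
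\end{equation}
Clearly $h\in L^p(X)$. Its role is similar to that of the ``good functions'' in~\cite{EBPC}.

\begin{lemma}\label{lem-select}
Assume \eqref{eq-tame} and \eqref{eq-h}, and that $c:=\liminf_n\int_{\ga_n}\rho\,ds<\infty$. Let $\eps>0$. After passing to a subsequence, there are times $0=t_0^n<t_1^n<\dots<l_{\ga_n}$, integers $m_k$, numbers $\de_k\to0$ and positive rationals $a_k$ with $\sum_ka_k<c+\eps$, such that the points $y_k^n=\ga_n(t_k^n)$ satisfy
\begin{equation}\label{eq-select}
y_k^n\notin E_{m_k},\qquad d(y_k^n,x)<\de_k,\qquad\int_{t_{k-1}^n}^{t_k^n}\rho(\ga_n(t))\,dt<a_k
\end{equation}
for each $k\ge1$ and all sufficiently large $n$ \textup{(}depending on $k$\textup{)}.
\end{lemma}

\begin{proof}
We may assume that $\int_{\ga_n}\rho\,ds\to c$. Let $\de=\inf_nl_{\ga_n}$ and $\Lambda=\sup_n\int_{\ga_n}h\,ds$. Each $\ga_n$ has length at most $\Lambda/m$ in $E_m$. So if $m_k>2^k\Lambda/\de$, we can choose $t_k^n\in(l_{\ga_n}-2^{1-k}\de,\,l_{\ga_n}-2^{-k}\de)$ with $y_k^n\notin E_{m_k}$. Put $\de_k=2^{2-k}\de$. Along a diagonal subsequence, the integrals in \eqref{eq-select} converge to numbers $c_k$, and $\sum_kc_k\le c$ by Fatou's lemma. Take $a_k$ slightly larger than $c_k$.
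\end{proof}

For part~\ref{T-a} we need the following theorem of Gitik--Shelah~\cite{GS}, see also Fremlin~\cite[\S543]{Fre}: \emph{an atomless probability measure defined on all subsets of a set has a nonseparable measure algebra.} Note that the measure algebra of $\mu$ is separable, since $X$ is separable.

\begin{proof}[Proof of Proposition~\ref{prop-tame}\,\ref{T-a}]
By Lemma~\ref{lem-open}, all $d_\rho$-open sets are measurable. Let $\mathcal O$ be a disjoint family of nonempty $d_\rho$-open null sets. Then $\nu(\mathcal S)=\mu(\bigcup\mathcal S)$ is a finite measure on all subsets of $\mathcal O$, and its measure algebra embeds in that of $\mu$. It vanishes on singletons and $\mathcal O$ can be identified with a subset of $\R$, so it has no atoms (by repeated bisection). Hence $\mu(\bigcup\mathcal O)=0$ by the Gitik--Shelah theorem.

Given $r>0$, Stone's theorem \cite[Theorem~4.4.1]{Eng} provides a cover of $X$ by $d_\rho$-open sets of $d_\rho$-diameter less than $r$, which is a countable union of disjoint families. By the above, its countably many members of positive measure cover almost all of $X$. Using $r=1/j$, $j=1,2,\dots$, we find $E_m$ as in \eqref{eq-h} such that each $X\setm E_m$ is totally bounded with respect to $d_\rho$.

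Let $\ga_n$ start in $H$ and be as in Lemma~\ref{lem-select}. There are infinite sets $J_1\supset J_2\supset\dots$ such that \eqref{eq-select} holds and $d_\rho(y_k^n,y_k^{n'})<2^{-k}\eps$ for $n,n'\in J_k$. Pick $n_k\in J_k$ and let $z_k=y_k^{n_k}$. Then $z_k\to x$, $d_\rho(z_1,H)<a_1$ and, going via $y_{k-1}^{n_k}$,
\[
d_\rho(z_{k-1},z_k)<2^{1-k}\eps+a_k,\quad k\ge2.
\]
Concatenating the corresponding curves and adding the endpoint $x$ shows that $d_\rho(x,H)\le c+2\eps$.
\end{proof}

We turn to part~\ref{T-b}, so let $X$ be a Borel space and $\pi:\N^\N\to H$ a continuous surjection. For a finite sequence $s$, let $H_s$ be the image under $\pi$ of the set of all sequences extending $s$. We call $H_s$, labelled by $s$, a \emph{thin node}. Its \emph{refinements} are the nodes $H_{s'}$ with $s'$ properly extending $s$. By continuity, $H_s$ is covered by its refinements of diameter less than any given positive number. A \emph{thick node} is a Borel subset of $X$ of positive measure. Its refinements are the thick nodes contained in it. Diameters are taken with respect to $d$.

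A \emph{link} is a triple $L=(A,B,a)$, where $A$ is a node, $B$ is a thick node and $a>0$. The game $\mathcal G(L)$ has infinitely many rounds, the first of which starts from $L$. A round starting from $(A,B,a)$ is played as follows.
\begin{itemize}
\item Player I chooses refinements $A'$ of $A$ and $B'$ of $B$, and a thick node $M$, all of diameter at most $a^2$, such that $d_\rho(A',M)<a/2$ and $d_\rho(M,B')<a/2$.
\item Player II chooses one of the halves $(A',M,a/2)$ and $(M,B',a/2)$. She may then replace \emph{at most one} of its thick nodes by a refinement. The next round starts from the resulting link.
\end{itemize}
The first player to break a rule loses. If nobody does, let $M_k$ be the middle node of round $k$. The diameters of $M_k$ and the distances between $M_k$ and $M_{k+1}$ decay geometrically, so $M_k$ converges to a point $z\in\Xh$. Player~I wins if and only if $z\in X$.

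Give the set of moves the discrete topology. Then $z$ depends continuously on the legal play, so the payoff set is Borel. By Martin's theorem (\cite{Mar}, \cite[Theorem~20.5]{Kech}), \emph{every game with a Borel payoff set, on an arbitrary set of moves, is determined}. Thus one of the players has a winning strategy in $\mathcal G(L)$.

Let $N$ be a Borel null set. A curve $\ga$ in $X$ \emph{realizes $(A,B,a)$ off $N$} if
\[
\ga(0)\in A,\quad\ga(l_\ga)\in B\setm N,\quad\int_\ga\rho\,ds<a,\quad\int_\ga\chi_N\,ds=0,
\]
and in addition $\ga(0)\notin N$ when $A$ is thick. The next proof follows the pattern of the game proofs of regularity properties in \cite[Section~21]{Kech}. The small sets in it are a version of Arveson's marginally null sets~\cite{Arv}.

\begin{lemma}\label{lem-II}
If Player II has a winning strategy in $\mathcal G(L)$, then there is a Borel null set $N$ such that no curve realizes $L$ off $N$.
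\end{lemma}

\begin{proof}
Fix such a strategy. Consider a legal position $P$ consistent with it, at which a round starts from $(A,B,a)$. Call a subset of $X^3$ \emph{small} if there is a null set containing at least one coordinate of each of its elements, where the first coordinate does not count if $A$ is thin. The small sets form a $\sigma$-ideal. To each legal move of Player~I we assign a \emph{box}. It is $A''\times M''\times X$ if the strategy answers with the left half, modified to $(A'',M'',a/2)$. It is $X\times M''\times B''$ if the answer is the right half, modified to $(M'',B'',a/2)$.

We first select countably many moves so that every box is covered by the selected boxes up to a small set. Sort the boxes into countably many classes according to the chosen half and the thin factor, if there is one. In each class, select a countable subfamily which is dense when thick factors are compared by the measure of their symmetric difference. Any box can then be approximated by a sequence of selected boxes from its class with summable errors. By the Borel--Cantelli lemma, almost every point of each of its thick factors belongs to all but finitely many of the approximating factors. This gives the required covering.

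Let $T$ consist of all $(x,m,y)\in A\times X\times B$ which lie in no selected box and satisfy $d_\rho(x,m)<a/2$ and $d_\rho(m,y)<a/2$. We claim that $T$ is small. If not, there are refinements $A'$ of $A$ and $B'$ of $B$, and a thick node $M$, all of diameter at most $a^2$, such that $T_1=T\cap(A'\times M\times B')$ is not small. Replace each thick factor by a Borel subset of least measure among those containing the corresponding coordinate for all but a small set of elements of $T_1$. Such subsets exist because the small sets form a $\sigma$-ideal, and they have positive measure because $T_1$ is not small. With these new factors, $T_1\cap(A'\times M\times B')$ is still not small. By minimality, it remains so when any one thick factor is replaced by a refinement.

It follows that $(A',M,B')$ is a legal move and that its box meets $T$ in a set which is not small. But this box is covered by the selected ones up to a small set, and $T$ avoids those. This contradiction proves the claim. Let $N_P$ be a Borel null set witnessing that $T$ is small.

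Only countably many positions $P$ arise when Player~I uses selected moves and Player~II follows her strategy. Let $N$ be the union of the corresponding sets $N_P$. Suppose that $\ga$ realizes, off $N$, the link $(A,B,a)$ at such a position. The times $t$ for which both $\ga|_{[0,t]}$ and $\ga|_{[t,l_\ga]}$ have $\rho$-integral less than $a/2$ fill an interval of positive length. Hence we can choose one with $0<t<l_\ga$ and $\ga(t)\notin N$. The triple $(\ga(0),\ga(t),\ga(l_\ga))$ is not in $T$, so it lies in a selected box. After the corresponding move, one of the two subcurves realizes the new link off $N$.

If some $\ga$ realized $L$ off $N$, this would produce a legal play, consistent with the strategy, in which every $M_k$ meets the compact image of $\ga$. Then $z\in X$ and Player~I would win, a contradiction.
\end{proof}

We next explain how winning strategies for Player~I produce curves. A \emph{marked link} is a half chosen by Player~II in some game $\mathcal G(L)$, before her optional replacement. It is recorded together with a winning strategy for Player~I and the preceding legal play, which is consistent with that strategy. To \emph{split} a marked link, we make a replacement (or none) for Player~II, let Player~I answer by his strategy, and keep both halves as new marked links.

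A \emph{chain} is a finite sequence of marked links $(A_j,B_j,b_j)$, $1\le j\le n$, such that $A_1$ is thin and $A_{j+1}$ is a refinement of $B_j$ for $j<n$. Its \emph{head} is $B_n$. The empty chain has the thin node $H$ as its head.

Let $\CC$ be a chain with head $A$, and suppose that Player~I has a winning strategy in $\mathcal G(A,B,a)$ for some thick $B$. An \emph{$a$-extension} of $\CC$ is then constructed in three steps.
\begin{enumerate}
\item[(1)] Player~I makes his first move in $\mathcal G(A,B,a)$, and the two halves are appended to $\CC$.
\item[(2)] The old links are split one at a time, from right to left. Each time, Player~II replaces the right node by the current left node of the right neighbour. After this step, the right node of every link is contained in the left node of the next one.
\item[(3)] All the links are split one at a time, from left to right. Player~II makes no replacement in the first link. In each of the others she replaces the left node by the current right node of the left neighbour.
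\end{enumerate}
The inclusions holding before steps (2) and~(3) make all the replacements legal. The result is a chain whose head is contained in $B$ and has diameter at most $a^2$.

\begin{lemma}\label{lem-I}
Let $\CC_0$ be the empty chain and let $\CC_k$ be an $a_k$-extension of $\CC_{k-1}$, $k=1,2,\dots$, where $S=\sum_ka_k<\infty$. If the heads of $\CC_k$ converge to $x\in X$, then $d_\rho(x,H)\le S$.
\end{lemma}

\begin{proof}
Let $S_k=a_1+\dots+a_k$ and $S_0=0$. Associate $[S_{k-1},S_k]$ with the game started in the $k$th extension, and let passing to halves correspond to bisection. Every proper dyadic subinterval $[s,t]$ of $[S_{k-1},S_k]$ then receives a marked link $(A,B,t-s)$, and we place $A$ at $s$ and $B$ at $t$. The nodes placed at a division point $t$, in order of appearance, form a decreasing sequence with diameters tending to zero. They converge to a point $\ga(t)\in\Xh$, which lies in the closure of each of them. The nodes at $0$ are thin with strictly increasing labels, so $\ga(0)\in H$.

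For $[s,t]$ as above and $b=t-s$, the nodes $A$ and $B$ have diameter at most $4b^2$, and they are joined by a curve $\sigma$ in $X$ with $\int_\sigma\rho\,ds<b$. Hence
\begin{equation}\label{eq-Lip}
d(\ga(s),\ga(t))\le l_\sigma+8b^2\le b+8b^2.
\end{equation}
Summing over finer and finer dyadic partitions shows that $\ga$ extends to a $1$-Lipschitz map $[0,S]\to\Xh$. As $\ga(S_k)$ lies in the closure of the head of $\CC_k$, we have $\ga(S)=x$.

Let $0\le t_0<S$. A nested sequence of dyadic intervals containing $t_0$, one from each generation, corresponds to a legal play in which Player~I follows a winning strategy. The limit point of this play is $\ga(t_0)$, and so $\ga(t_0)\in X$. Thus $\ga$ lies in $X$.

If $0<\kappa<\rho(\ga(t_0))$, then $\rho>\kappa$ in a neighbourhood of $\ga(t_0)$ in $X$. For dyadic intervals close enough to $t_0$, the curve $\sigma$ stays in this neighbourhood, and hence $l_\sigma\le b/\kappa$. By \eqref{eq-Lip}, $\ga$ is $1/\kappa$-Lipschitz near $t_0$. Therefore the metric speed satisfies $\rho(\ga(t))|\ga'|(t)\le1$ a.e., and $\int_\ga\rho\,ds\le S$.
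\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-tame}\,\ref{T-b}]
Let $\CC$ be a chain with head $A$ and let $a>0$ be rational. Select countably many (possibly no) $a$-extensions of $\CC$ so that the union $W=W(\CC,a)$ of their heads has the largest possible measure. If $X\setm W$ has positive measure, then Player~I has no winning strategy in $\mathcal G(A,X\setm W,a)$, since it would give an extension with head disjoint from $W$. So Player~II has one, and Lemma~\ref{lem-II} provides a null set $N(\CC,a)$. If $X\setm W$ is null, let $N(\CC,a)=X\setm W$. In both cases, every curve realizing $(A,X,a)$ off $N(\CC,a)$ ends in $W$.

Starting from the empty chain and repeatedly taking selected extensions, we obtain countably many chains, and thus countably many pairs $(\CC,a)$. Let $N$ be the union of their null sets. For each pair, finitely many of the selected heads cover $W(\CC,a)$ up to a set of arbitrarily small measure. We can therefore choose $E_m\supset N$ as in \eqref{eq-h} so that, for every $m$ and every pair, $W(\CC,a)\setm E_m$ is covered by finitely many of the selected heads.

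Let $\ga_n$ start in $H$ and be as in Lemma~\ref{lem-select}. Since $h=\infty$ on $N$, each $\ga_n$ has zero length in $N$. We construct chains $\CC_k$ and infinite sets $J_0\supset J_1\supset\dots$ such that $y_k^n$ belongs to the head of $\CC_k$ for $n\in J_k$. Let $\CC_0$ be the empty chain and $J_0=\N$. Given $\CC_{k-1}$, with head $A$, it follows from \eqref{eq-select} that $\ga_n|_{[t_{k-1}^n,t_k^n]}$ realizes $(A,X,a_k)$ off $N$ for all large $n\in J_{k-1}$. For these $n$,
\[
y_k^n\in W(\CC_{k-1},a_k)\setm E_{m_k}.
\]
Hence infinitely many of these points lie in the head of one selected $a_k$-extension $\CC_k$, and this defines $J_k$.

The head of $\CC_k$ has diameter at most $a_k^2$ and meets $B(x,\de_k)$. Lemma~\ref{lem-I} now yields $d_\rho(x,H)<c+\eps$.
\end{proof}

\section{Density and quasicontinuity}\label{sect-qcont}

The distance to a tame set need not be known to be measurable, but it has a measurable substitute.

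\begin{lemma}\label{lem-w}
Let $H$ be tame and measurable, $\rho$ a weight and $\eps>0$. Then there are a lower semicontinuous $h\ge0$ with $\|h\|_{L^p(X)}<\eps$, and a measurable function $w$, such that
\[
d_\rho(\,\cdot\,,H)\le w\le d_{\rho+h}(\,\cdot\,,H)
\]
and $\rho+h$ is an upper gradient of $\min\{w,1\}$. If $H$ is closed, then $w$ is lower semicontinuous.
\end{lemma}

\begin{proof}
Let $\rho_0=\rho$ and $\rho_{k+1}=\rho_k+h_k$, where $h_k$ is given by Definition~\ref{def-tame} for $\rho_k$. After majorizing and rescaling, we may assume that $h_k$ is lower semicontinuous with norm less than $2^{-k-1}\eps$. Put $h=\sum_kh_k$, $u_k=d_{\rho_k}(\,\cdot\,,H)$ and $w=\sup_ku_k$. Only the regularity of $w$ needs a proof.

Let $\varphi_{k,j}(y)$ be the infimum of $\int_\ga\rho_{k+1}\,ds$ over all curves from $H$ to $y$ of length at least $1/j$. Let $v_{k,j}$ be the lower semicontinuous envelope of $\varphi_{k,j}$. Tameness gives $u_k\le v_{k,j}$, while $\inf_jv_{k,j}\le u_{k+1}$ outside $H$. Thus $w=\sup_k\inf_jv_{k,j}$ outside $H$ and $w=0$ on $H$, so $w$ is measurable.

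Now let $H$ be closed and $x_n\to x\notin H$. For large $n$, the curves from $H$ to $x_n$ have lengths bounded away from zero, so $u_k(x)\le\liminf_nu_{k+1}(x_n)\le\liminf_nw(x_n)$. Hence $w$ is lower semicontinuous outside $H$, and trivially so on $H$.
\end{proof}

The following is a variant of the Urysohn lemmas for lower semicontinuous metrics due to Matou\v{s}kov\'a~\cite{Mat} and Ben Yaacov~\cite{BY}. Here the metric changes slightly at each step.

\begin{lemma}\label{lem-Ury}
Assume that all closed sets are tame. Let $F_0$ and $F_1$ be closed, $d_\rho(F_0,F_1)>r>0$ and $\eps>0$. Then there is a continuous $v:X\to[0,r]$ with $v=0$ on $F_0$ and $v=r$ on $F_1$, which has an upper gradient $\rho+h$ with $h\ge0$ and $\|h\|_{L^p(X)}<\eps$.
\end{lemma}

\begin{proof}
We construct closed sets $L_t$ and $R_t$ with $L_t\cup R_t=X$, for dyadic $t\in[0,1]$, and weights $\rho=\rho_0\le\rho_1\le\dots$ such that
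\begin{equation}\label{eq-Ury}
d_{\rho_k}(L_s,R_t)>r(t-s)\quad\text{for consecutive }s<t\text{ in }2^{-k}\mathbf Z\cap[0,1].
\end{equation}
Start with $L_0=F_0$, $R_1=F_1$ and $R_0=L_1=X$. Given $s$ and $t$ as in \eqref{eq-Ury}, choose $b$ with $r(t-s)<2b<d_{\rho_k}(L_s,R_t)$. Apply Lemma~\ref{lem-w} with $\rho_k$ to $L_s$ and $R_t$, obtaining $w_0$ and $w_1$. The sets $\{w_0\le b\}$ and $\{w_1\le b\}$ are closed and disjoint. By normality, there are closed sets $R_m\subset\{w_0>b\}$ and $L_m\subset\{w_1>b\}$ covering $X$, where $m=(s+t)/2$. Let $\rho_{k+1}$ be $\rho_k$ plus the finitely many functions $h$ used at this level, chosen with total norm less than $2^{-k-1}\eps$. Then \eqref{eq-Ury} holds for $k+1$.

It follows that $L_s\subset X\setm R_t\subset L_t$ whenever $s<t$. As in Urysohn's lemma, $v(x)=r\inf\{t:x\in L_t\}$ is therefore continuous, and it has the right values on $F_0$ and $F_1$. Suppose that $v(\ga(0))<rs<rt<v(\ga(l_\ga))$ with $s,t\in2^{-k}\mathbf Z$. For $q\in2^{-k}\mathbf Z\cap[s,t]$, the curve $\ga$ first enters $R_q$ at a point of $L_q\cap R_q$, and the entry times increase with $q$. By \eqref{eq-Ury}, $\int_\ga\rho_k\,ds\ge r(t-s)$. Hence $\sup_k\rho_k$ is an upper gradient of $v$.
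\end{proof}

\begin{prop}\label{prop-qcont}
Assume that all closed sets are tame. Then continuous functions are dense in $\Np(X)$, every $u\in\Np(X)$ is quasicontinuous, and $\Cp$ is outer.
\end{prop}

\begin{proof}
\emph{Density.} Let $u\in\Np(X)$ with $|u|\le b$, and let $\eps>0$. We first find $f,e\in\Np(X)$ such that $f$ is continuous and
\begin{equation}\label{eq-step}
|f|\le b,\qquad\|e\|_{\Np(X)}<\eps,\qquad|u-f-e|\le b/2.
\end{equation}
Let $\rho$ be a weight such that $\rho/2$ is an upper gradient of $u$. By Luzin's theorem, there is a closed set $K$ such that $u|_K$ is continuous and $\int_{X\setm K}\rho^p\,d\mu$ is as small as we wish. Let $t_i=-b+ib/2$. For $i=1,\dots,4$, apply Lemma~\ref{lem-Ury} with $r=b/2$ to the closed sets $K\cap\{u\le t_{i-1}\}$ and $K\cap\{u\ge t_i\}$, whose $d_\rho$-distance is at least $b$. This gives functions $v_i$. Then $f=-b+\sum_iv_i$ satisfies $|f|\le b$, and $|u-f|\le b/2$ on $K$. Put
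\[
e=\operatorname{sign}(u-f)\max\{|u-f|-b/2,0\}.
\]
This function vanishes on $K$, is bounded by $2b$ and has an upper gradient $5\rho+h$ with $\|h\|_{L^p(X)}$ as small as we wish. By \eqref{eq-local}, we get \eqref{eq-step}.

Repeat this with $u-f-e$, $b/2$ and $\eps/2$ in place of $u$, $b$ and $\eps$, and so on. We obtain $u=\sum_kf_k+\sum_ke_k$ pointwise. The first series converges uniformly to a continuous function, and the second sum has norm at most $2\eps$. As bounded functions are dense, so are the continuous ones.

\emph{Sets of capacity zero.} The remaining steps follow \cite{BBS}. Let $\Cp(E)=0$ and $\eps>0$. Choose a weight $\rho$ with infinite integral over all curves meeting $E$, and an open set $O\supset E$ with $\int_O\rho^p\,d\mu<\eps^p$. Let $w$ be given by Lemma~\ref{lem-w} for $H=X\setm O$. Then $w=\infty$ on $E$ and $w=0$ outside $O$. So $G=\{w>1\}$ is an open set containing $E$, and $\Cp(G)\le\eps^p+(2\eps)^p$ by \eqref{eq-local} applied to $\min\{w,1\}$.

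\emph{Quasicontinuity.} Let $u\in\Np(X)$ and take continuous $f_j$ with $\|f_j-u\|_{\Np(X)}\le4^{-j}$. Since $\Cp(\{|f_j-u|>2^{-j}\})\le2^{-jp}$, we have $f_j\to u$ outside a set $E$ of capacity zero. The sets $G_j=\{|f_{j+1}-f_j|>2^{-j}\}$ are open, with $\Cp(G_j)\le2^{(1-j)p}$. If $G\supset E$ is open, then $f_j\to u$ uniformly outside the open set $G\cup\bigcup_{j\ge k}G_j$, whose capacity can be made arbitrarily small.

\emph{The outer property.} This step does not use $\mu(X)<\infty$. Let $0\le u\in\Np(X)$ with $u\ge1$ on $E$, and let $0<\eps<1$. Choose an open $G$ such that $u|_{X\setm G}$ is continuous and some $v\ge\chi_G$ has $\|v\|_{\Np(X)}<\eps$. Then $\{u>1-\eps\}\cup G$ is an open set containing $E$, on which $u/(1-\eps)+v\ge1$. Let $\eps\to0$ and take the infimum over $u$.
\end{proof}

\section{\texorpdfstring{\p}{p}-path open and quasiopen sets}\label{sect-open}

By Proposition~\ref{prop-tame}, all Borel sets are tame if $X$ is a Borel space, and also if all \p-path open sets are measurable. Proposition~\ref{prop-qcont} thus applies in both cases. In particular, $\Cp$ is then outer, so a set which differs from a quasiopen set by a set of capacity zero is quasiopen.

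\begin{lemma}\label{lem-sep}
Assume that all closed sets are tame. Let $U$ be \p-path open and let $H\subset X\setm U$ be tame and measurable. Then there is a quasiopen set $W$ with $U\subset W\subset X\setm H$.
\end{lemma}

\begin{proof}
Choose $\rho$ so that $U$ is $d_\rho$-open, and let $w$ be given by Lemma~\ref{lem-w}. Then $w>0$ on $U$ and $w=0$ on $H$. The function $\min\{w,1\}$ belongs to $\Np(X)$ and is therefore quasicontinuous. Hence $W=\{w>0\}$ is quasiopen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Borel}]
\ref{B-a} $\Rightarrow$ \ref{B-b}
The set $U$ is \p-path open by \cite[Remark~3.5]{Sh-harm}. If $U\cup G_j$ is open and $\Cp(G_j)\to0$, then $U$ differs from the Borel set $\bigcap_j(U\cup G_j)$ by a set of capacity zero.

\ref{B-b} $\Rightarrow$ \ref{B-c}
Borel sets are coanalytic.

\ref{B-c} $\Rightarrow$ \ref{B-a}
Changing $U$ on a set of capacity zero affects neither \p-path openness nor quasiopenness. We may thus assume that $H=X\setm U$ is analytic, and hence tame and measurable. Lemma~\ref{lem-sep} shows that $U$ is quasiopen.
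\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-qcont}]
We shall only use that all Borel sets are tame. Parts \ref{Q-a} and~\ref{Q-b} are contained in Proposition~\ref{prop-qcont}.

For \ref{Q-c}, we recall two facts from \cite[Proposition~4.3 and the comments after it]{BBM}, which hold without assumptions on $X$. First, a quasicontinuous $u$ on a quasiopen set $U$ has the three listed properties. Second, if $u$ has these properties, then it is continuous on $\ga^{-1}(U)$ for \p-almost every curve $\ga$ in $X$. So for such $u$, the sets
\[
U_t=\{x\in U:u(x)>t\}\quad\text{and}\quad V_t=\{x\in U:u(x)<t\}
\]
are measurable and \p-path open.

For rational $s$, choose a Borel set $H\subset V_s$ with $\mu(V_s\setm H)=0$. Lemma~\ref{lem-sep} gives a quasiopen set $W_s\supset U_s$ disjoint from $H$. The set $W_s\cap V_s$ is null and \p-path open. Hence \p-almost every curve avoids it, and $\Cp(W_s\cap V_s)=0$. It follows that $U_t$ differs by a set of capacity zero from the quasiopen set $U\cap\bigcup_{s>t}W_s$. Thus $U_t$ is quasiopen, and similarly so is $V_t$.

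By~\ref{Q-b} and countable subadditivity, there are open sets $G\supset\{|u|=\infty\}$ of arbitrarily small capacity such that $U_t\cup G$ and $V_t\cup G$ are open for all rational $t$. Then $u|_{U\setm G}$ is finite and continuous.

Finally, functions in $\Np_{\rm loc}(U)$ have the three listed properties, because the capacities of $U$ and $X$ have the same zero sets in $U$ by \cite[Proposition~4.2]{BBM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-meas}]
Quasiopen sets are measurable. Conversely, if all \p-path open sets are measurable, then every set is tame. Given a \p-path open set $U$, we can therefore apply Lemma~\ref{lem-sep} with $H=X\setm U$. The proof of Theorem~\ref{thm-qcont} applies as well.
\end{proof}

In \cite{BBM}, measurability under a Poincar\'e inequality came from J\"arvenp\"a\"a--J\"arvenp\"a\"a--Rogovin--Rogovin--Shanmugalingam~\cite{JJRRS}, whose theorem requires completeness. We obtain it instead from quasicontinuity with respect to an auxiliary measure.

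\begin{proof}[Proof of Theorem~\ref{thm-PI}]
Let $U$ be \p-path open, and $d_\rho$-open for the weight $\rho$. By Theorem~\ref{thm-meas}, it suffices to show that $U$ is measurable. Let $U_0$ be a Borel subset of $U$ of maximal measure. Since $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$ a.e., the Lebesgue differentiation theorem holds for $\mu$, see \cite[Section~3.4]{HKST}.

Fix $x\in U$ such that \eqref{eq-PI} holds and the averages of $\rho^p$ over small balls centred at $x$ are bounded. This excludes only a null set. Let $B_k=B(x,2^{-k}r_0)$ and
\[
d\nu=\biggl(1+\sum_{k=1}^\infty\frac{2^{-k}\chi_{\la B_k}}{\mu(\la B_k)}\biggr)\,d\mu.
\]
Then $\nu$ is finite, has the same null sets as $\mu$, and $\rho\in L^p(\nu)$. If $0\le v\le1$ is measurable with upper gradient $g$, then \eqref{eq-PI}, telescoping and Jensen's inequality give
\begin{equation}\label{eq-tele}
v_{B_k}\le v_{B_1}+C'\sum_{j=1}^\infty2^{-j}((g^p)_{\la B_j})^{1/p}\le C''(\|v\|_{L^p(\nu)}+\|g\|_{L^p(\nu)}).
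\end{equation}
Here the averages are taken with respect to $\mu$, and the constants do not depend on $k$ or $v$.

Apply Lemma~\ref{lem-w} to $H=\{x\}$ in the Borel space $(X,d,\nu)$. We get $w$ such that $w(x)=0$ and $\{w<r\}\subset U$ for some $0<r<1$. Moreover, $\min\{w,1\}$ is Newtonian, and hence quasicontinuous, with respect to $\nu$. By \eqref{eq-tele}, it is thus continuous on the complement of an open set $G$ satisfying $\mu(G\cap B_k)\le\frac12\mu(B_k)$ for all $k$. As $G$ is open, this forces $x\notin G$. So for large $k$ the measurable set $B_k\setm G$ is contained in $\{w<r\}\subset U$, and therefore $\mu(U_0\cap B_k)\ge\frac12\mu(B_k)$.

On the other hand, $U_0$ has density zero at a.e.\ point outside $U_0$. Hence $U\setm U_0$ is a null set.
\end{proof}

\section{Beyond Borel sets and Borel spaces}\label{sect-ex}

The three examples in this section prove Theorem~\ref{thm-ex}.

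Let $C\subset[0,1]$ be a Cantor set all of whose nonempty relatively open subsets have positive Lebesgue measure, and let $A\subset C$ be nonmeasurable. Suppose that $X\subset C\times[-1,1]$ has full Lebesgue measure in this product and contains, for each $c\in C$, one of the segments $\{c\}\times[0,1]$ and $\{c\}\times[-1,0]$. All curves in $X$ are vertical. If $v(c,0)\ge1$ and $g$ is an upper gradient of $v$, then $\int_{-1}^1(|v|+g)(c,t)\,dt\ge1$. By Fubini's theorem, $\Cp(E\times\{0\})=0$ implies that $E$ is a Lebesgue null set. Consequently,
\begin{equation}\label{eq-ex}
\text{if $u$ equals a Borel function q.e., then $u(\,\cdot\,,0)$ is measurable on $C$.}
\end{equation}

\begin{example}
Let $X=C\times[-1,1]$ and $U=X\setm(A\times\{0\})$. Then $U$ has full measure, and $\ga^{-1}(U)$ is open for every curve $\ga$. By \eqref{eq-ex}, $\chi_U$ does not equal a Borel function q.e., so $U$ is not quasiopen.
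\end{example}

\begin{example}
For $n\ge1$, let $K_n\subset(1/(n+1),1/n)$ be a Cantor set of measure zero. Choose $P_n\subset C\times K_n$ and $Q_n\subset C\times(-K_n)$ whose projections to $C$ are $C\setm A$ and $A$, respectively. Let
\[
X=(C\times[-1,1])\setm\bigcup_{n=1}^\infty(P_n\cup Q_n).
\]
Put $u(c,t)=1$ for $t>0$, $u(c,t)=0$ for $t<0$, and $u(c,0)=\chi_A(c)$. A curve through $(c,0)$ stays in $\{t\ge0\}$ if $c\in A$, and in $\{t\le0\}$ otherwise. Thus $u$ is constant along every curve, and $u\in\Np(X)$. By \eqref{eq-ex}, it has no Borel representative. Quasicontinuous functions, and limits of continuous functions in $\Np(X)$, do have Borel representatives. So $u$ is of neither kind.

Under the axiom of constructibility there is a nonmeasurable $\boldsymbol\Delta^1_2$ subset of $\R$, see Jech~\cite[Chapter~25]{Jech}. Its intersection $A$ with a suitable $C$ is nonmeasurable. Both $A$ and $C\setm A$ are then projections of coanalytic subsets of $C\times2^\N$. We can thus take $P_n$ and $Q_n$ coanalytic, which makes $X$ analytic.
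\end{example}

\begin{example}
In this example, all lines are parallel to a coordinate axis in $\R^3$, and the lines in a given direction are identified with points of $\R^2$. We first construct families $\LL_0,\dots,\LL_3$ of lines, with directions $e_1,e_1,e_2,e_3$ respectively, such that
\begin{enumerate}
\item[(i)] all the chosen lines are pairwise disjoint;
\item[(ii)] each $\LL_i$ meets every measurable subset of $\R^2$ of positive measure;
\item[(iii)] every curve in the union of the chosen lines lies in one of them.
\end{enumerate}

We use a Bernstein-type recursion of length $\cont=2^{\aleph_0}$. It runs through all pairs $(i,K)$ with $K\subset\R^2$ compact of positive measure, and all compact sets $F\subset\R^3$. At $(i,K)$, we add to $\LL_i$ a line from $K$ which avoids the previously chosen lines and the previously forbidden points. This is possible because, by Fubini's theorem, $K$ is not covered by fewer than $\cont$ horizontal and vertical lines in $\R^2$. At $F$, we forbid a point of $F$ not lying on the lines chosen so far, if there is one. This gives (i) and~(ii).

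Let $F$ be the image of a curve as in~(iii). By construction, $F$ is covered by fewer than $\cont$ chosen lines. Remove from $F$ all relatively open sets which can be covered by countably many lines, and call the remainder $F'$. If $F'\ne\varnothing$, then $F'$ is perfect and every line is nowhere dense in it. The pairs of points lying on a common line then form a closed nowhere dense subset of $F'\times F'$. By the Mycielski--Kuratowski theorem \cite[Theorem~19.1]{Kech}, $F'$ contains $\cont$ points no two of which lie on a common line, which is impossible. Hence $F$ is covered by countably many lines.

A line which was not chosen meets $F$ in a closed set of cardinality less than $\cont$, and hence in a countable set. So countably many chosen lines cover $F$. By Sierpi\'nski's theorem \cite[Theorem~6.1.27]{Eng}, a continuum has no nontrivial partition into countably many closed sets. This proves~(iii).

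Now let $\Omega=\{x\in\R^3:x_1>0\}$,
\[
E=\partial\Omega\cap\bigcup\LL_0\quad\text{and}\quad X=E\cup\Bigl(\Omega\cap\bigcup(\LL_1\cup\LL_2\cup\LL_3)\Bigr).
\]
By~(ii), $X$ meets every measurable subset of $\Omega$ of positive measure. Thus $\mu(X\cap S)=|S\cap\Omega|$, for Borel sets $S\subset\R^3$, defines an Ahlfors $3$-regular measure on $X$.

Let $f$ be integrable on a ball $B\cap X$, with an integrable upper gradient $g$. Extend $g$, and a Borel function equal to $f$ a.e., to Borel functions $\tilde g$ and $\tilde f$ on $B\cap\Omega$. For $i=1,2,3$, consider the lines in direction $e_i$ on which $|\tilde f(y)-\tilde f(z)|\le\int_{[y,z]}\tilde g\,ds$ for almost all pairs $y,z\in B\cap\Omega$. They form a measurable set which contains $\LL_i$ up to a null set. By~(ii), it has full measure. Hence $\tilde f\in W^{1,1}(B\cap\Omega)$ and $|\partial_i\tilde f|\le\tilde g$ a.e. The Poincar\'e inequality on the convex set $B\cap\Omega$ now shows that $X$ supports a $1$-Poincar\'e inequality.

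The set $E=X\cap\partial\Omega$ is closed in $X$ and null. By (i) and~(iii), no curve in $X$ meets it. So $E$ is \p-path open and $\Cp(E)=0$. Let $O\subset\R^3$ be any open set containing $E$. By~(ii), $O$ contains almost every point of the plane $\partial\Omega$. Suppose that $v\in\Np(X)$ has the upper gradient $g\in L^p(X)$ and that $v\ge1$ on $O\cap X$. We may extend $g$, and a Borel majorant of $|v|$ equal to $|v|$ a.e., to Borel functions $\tilde g,\tilde v\in L^p(\Omega)$. Then
\[
\int_0^1(\tilde v+\tilde g)(t,y)\,dt\ge1
\]
for every $y\in\LL_1$ with $(0,y)\in O$. By~(ii), this holds for a.e.\ $y\in\R^2$, contradicting $\tilde v,\tilde g\in L^p(\Omega)$. Thus every neighbourhood of $E$ in $X$ has infinite capacity. It follows that $\Cp$ is not outer and that $E$ is not quasiopen. In particular, $\chi_E\in\Np(X)$ is not quasicontinuous.
\end{example}

\end{document}
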